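\documentclass[prl,aps,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\begin{document}

\title{Soliton collisions in a uniform fibre as a single-mode source of photon pairs at any gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that two orthogonally polarised solitons colliding in a uniform fibre create and trap photon pairs in exactly one pair of temporal modes, at any gain. The derivation uses the linearised quantum theory of the lossless Manakov equation. It keeps dispersion, self- and cross-phase modulation and time ordering to all orders. With time gates, ideal photon counters and no spectral filter, the interference visibility of independently heralded photons approaches 100\% in a long fibre, at the largest possible heralding probability of 25\% per pulse. Two such sources give a Bell-state fidelity approaching 100\% at a one-pair probability of $8/27$.
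\end{abstract}
\maketitle

Linear optical quantum computing \cite{klm} needs photons from separate sources that interfere perfectly, and it needs them at a high rate. Photon pair sources struggle to meet both demands. Filters purify photons by discarding most of them, and strong pumping spoils designs that work without filters. Here we show that a soliton collision removes this conflict. Each soliton is a moving potential well with one bound mode in the opposite polarisation. The collision fills these two modes with photon pairs, and a conservation law prevents them from becoming entangled with anything else. We derive the output state with error bounds, and from it the interference visibility and the Bell-state fidelity. No experiment or simulation is reported.

Fulconis \emph{et al.} \cite{fulconis} obtained a background-corrected visibility of 95\% and a Bell-state fidelity of 89\% from four-wave mixing in photonic crystal fibre. Their filters limited the visibility to 97\%. Group-velocity matching later removed the need for narrow filters \cite{garay,cohen}, and integrated sources now reach a visibility of 99.5\% \cite{psi}. As the pair probability rises, however, self- and cross-phase modulation \cite{bell} and time ordering \cite{christ13,quesada} reintroduce correlations. Numerical work on apodised double-pass crystals, with phase modulation and group-velocity dispersion neglected, finds nearly single-mode emission whose mode changes by just under 1\% with gain \cite{houde}. A recent bright twin-beam experiment reports a Schmidt number of 1.03 \cite{demontigny}.

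The fibre design closest to ours lets two pump pulses walk through each other \cite{fang}, with one daughter photon travelling alongside each pump \cite{christensen,koefoed}. It is single-mode to first order in the gain, but not beyond. To see this, drop dispersion and phase modulation, and label points within the two pumps by their cumulative energy fractions $x,y\in[0,1]$. For any pulse shapes the rescaled fields obey $\partial_ya_s=\sqrt\mu\,a_i^\dagger$ and $\partial_xa_i^\dagger=\sqrt\mu\,a_s$, where $\mu$ is the first-order pair probability. The kernel coupling $a_s$ to $a_i^\dagger$ is $\sqrt\mu\,I_0(2\sqrt{\mu x(1-y)})$, as in Raman scattering \cite{raymer}, and it never factorises. For small $\mu$ its two leading singular values have ratio $\mu/12$. This leaves an impurity $\mu^2/72$ however long the fibre is. In the source below, dispersion removes this floor exactly. We know of no published design that is single-mode at finite gain with dispersion, phase modulation and time ordering all retained.

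Our starting point is Manakov's discovery that colliding vector solitons exchange polarisation without radiating \cite{manakov}. The closest quantum treatment is that of Rand, Steiglitz and Prucnal \cite{rand}, who calculated the polarisation noise added by a collision. Photon-number correlations between interacting solitons were found in Ref.~\cite{lee}. Our conservation law is a linearised form of the known matrix refactorisation rule for collisions \cite{veselov}, and our propagator is the squared-eigenfunction expansion of Kaup and Gerdjikov \cite{kaup,gerdjikov}. What we add is the complete state of the trapped photons for any number of solitons, a bound on all other light reaching the detectors, and the resulting source.

Consider a uniform lossless fibre with anomalous dispersion $\beta_2$, nonlinear coefficient $\gamma$, and equal self- and cross-phase modulation. An elliptically birefringent fibre with ellipticity angle $35^\circ$ has the last property \cite{menyuk}. We measure time in units of $t_0$, length in units of $2t_0^2/|\beta_2|$, and energy in units of $|\beta_2|/\gamma t_0\equiv N_0\hbar\omega$. The two polarisation envelopes $q=(q_1,q_2)^T$ then obey
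\begin{equation}
iq_z+q_{tt}+2(q^\dagger q)q=0,\qquad -L\le z\le L.
\label{man}
\end{equation}
Any differential group delay has been absorbed into opposite frequency shifts of the two polarisations.

The input is a coherent state and $N_0\gg1$. As usual \cite{haus}, we write $q=Q+a/\sqrt{N_0}$, where $Q$ solves Eq.~(\ref{man}) and $[a_j(t),a_k^\dagger(t')]=\delta_{jk}\delta(t-t')$, and we keep the terms linear in $a$. This undepleted-pump approximation is the only one made after Eq.~(\ref{man}). In a basis $e_0,e_1,e_2$ define
\[
X=\begin{pmatrix}0&-Q^\dagger\\Q&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-a^\dagger\\a&0\end{pmatrix},
\]
together with $J=\mathrm{diag}(0,1,1)$, $J_0=1-J$ and $\sigma=J-J_0$. ``Off-diagonal'' will refer to this block structure. The field $a$ starts in vacuum and evolves by
\begin{equation}
Y_z=i\sigma\left[Y_{tt}-2(X^2Y+XYX+YX^2)\right].
\label{lin}
\end{equation}

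The pump $Q$ is a fixed $N$-soliton solution. Two solitons suffice for the source, but the general case is no harder. Soliton $k$ has eigenvalue $\zeta_k=\xi_k+i\eta_k$ with $\eta_k>0$. When isolated it has, up to a phase, the envelope
\begin{equation}
Q_k=\eta_k\,\mathrm{sech}[\eta_k(t-t_k)]\,e^{i\xi_kt},\quad t_k=2\xi_kz+O(1).
\label{sech}
\end{equation}
We take $\xi_1>\dots>\xi_N$. The first $M$ solitons have polarisation $p(k)=1$ and the rest have $p(k)=2$, so one group passes completely through the other. Let $o(k)$ be the polarisation opposite to $p(k)$. The mode trapped by soliton $k$ has annihilation operator
\[
A_k=(2\eta_k)^{-1/2}\int\bar Q_k\,a_{o(k)}\,dt.
\]
With $b_m(\lambda)=(\lambda-\zeta_m)/(\lambda-\bar\zeta_m)$, define
\begin{align}
f_k(\lambda)&=\frac{\sqrt{2\eta_k}}{\lambda-\bar\zeta_k}
\prod_{m\le M,\;m<k}b_m\prod_{m>M,\;m>k}b_m,\label{f}\\
Z_{mn}&=\langle f_m,f_n\rangle\equiv\int_{-\infty}^{\infty}\bar f_mf_n\frac{d\lambda}{2\pi},
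\quad m\le M<n.\nonumber
\end{align}
At the output we collect, for each $k$, all light of polarisation $o(k)$ in the time gate $|t-t_k|\le w$. Let $\rho$ be the state of this light, including any pump leakage.

\emph{Theorem. The matrix $Z$ has norm less than one. Let}
\begin{equation}
|\Phi\rangle\propto\exp\Big(-\sum_{m\le M<n}Z_{mn}A_m^\dagger A_n^\dagger\Big)|0\rangle,
\label{state}
\end{equation}
\emph{with the trapped modes cut to their gates and normalised, and let $\eta=\min\eta_k$. There are constants $C,c>0$, depending only on the pump solution, such that for $1\le w\le cL$ the infidelity $\epsilon=1-\langle\Phi|\rho|\Phi\rangle$ satisfies}
\begin{equation}
\epsilon\le C\left(w/L+L^2e^{-2\eta w}+N_0e^{-cL}\right).
\label{bound}
\end{equation}
\emph{For the reduced state of the trapped modes alone, cut only midway between solitons, $\epsilon\le CN_0e^{-cL}$. If $M=N-1$, then $|\Phi\rangle$ has a single Schmidt mode and contains $j$ pairs with probability $(1-\tau)\tau^j$, where}
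\begin{equation}
\tau=1-\prod_{m<N}\left|\frac{\zeta_N-\zeta_m}{\zeta_N-\bar\zeta_m}\right|^2.
\label{tau}
\end{equation}

Choosing $w=(3/2\eta)\ln L$ gives $\epsilon=O(\ln L/L)$ once $L\gg\ln N_0$. Two solitons with $\eta_1=\eta_2=1$ and detuning $\Delta=\xi_1-\xi_2$ have
\begin{equation}
\tau=4/(4+\Delta^2),
\label{two}
\end{equation}
so every gain is available. The proof describes the pump, bounds the propagator, counts the untrapped photons, and then identifies the trapped state. The constants $C$ and $c$ may change from line to line.

We begin with the standard dressing formula for the pump \cite{yang}. Put $\theta(\lambda)=\lambda t-\lambda^2z$, $g_n=g_n^0e^{i\theta(\zeta_n)}$ with constants $g_n^0\ne0$, and $v_n=e_0+g_ne_{p(n)}$. Let
\[
T(\lambda)=1-i\sum_{m,n}\frac{v_m(K^{-1})_{mn}v_n^\dagger}{\lambda-\bar\zeta_n},\quad
K_{nm}=\frac{i\,v_n^\dagger v_m}{\zeta_m-\bar\zeta_n}.
\]
This is the unique matrix of the form $1+\sum_nu_nv_n^\dagger/(\lambda-\bar\zeta_n)$ with $T(\zeta_n)v_n=0$ for all $n$. Its inverse is $T(\bar\lambda)^\dagger$. The pump is $Q_j=-i\lim_{\lambda\to\infty}\lambda T_{j0}$, and $\Psi=Te^{i\theta J}$ satisfies
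\begin{equation}
\Psi_t=(i\lambda J+X)\Psi,\quad
\Psi_z=-\lambda\Psi_t+i\sigma(X_t-X^2)\Psi.
\label{lax}
\end{equation}

The matrix $K$ is the Gram matrix of the independent functions $v_ne^{i\zeta_ns}$ on $s>0$, so it is invertible for any nonzero $v_n$. Rescaling a $v_n$ leaves $T$ unchanged. The residues of $T$ are therefore smooth functions on the compact space of directions of the $v_n$, and hence are bounded and Lipschitz. When every $v_n$ lies along a coordinate axis, $T$ is diagonal. We call such a configuration a \emph{corner}. The distance to the nearest corner is at most $Ch$, where
\[
h(z,t)=\sum_me^{-\eta_m|t-2\xi_mz|}.
\]

At $z=\pm L$, cut the time axis into cells midway between solitons. In cell $k$, each $v_m$ with $m\ne k$ points almost along $e_{p(m)}$ if soliton $m$ arrives later than soliton $k$, and almost along $e_0$ otherwise. Moving these vectors onto the axes and using uniqueness gives
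\begin{equation}
T\simeq T_kD,\qquad T_k=1+(b_k-1)\Pi_k.
\label{cell}
\end{equation}
Here $\simeq$ means equality up to coefficients of size $O(e^{-cL})$, uniformly and in $L^2(dt)$, even after multiplication by $L+|t|$. The matrix $D$ is diagonal and independent of $t$. For $j=1,2$, $D_{jj}$ is the product of the $b_m$ over later solitons of polarisation $j$, and $D_{00}$ is the product over earlier solitons. The matrix $\Pi_k$ projects on $D(\zeta_k)v_k$. It follows that $Q\simeq Q_ke_{p(k)}$, with $Q_k=-2\eta_k(\Pi_k)_{p(k)0}$ of the form (\ref{sech}). Row and column $o(k)$ of $T_k$ are those of the identity, and
\begin{equation}
(T_k)_{0p(k)}=\frac{i\bar Q_k}{\lambda-\bar\zeta_k},\quad
(T_k^{-1})_{p(k)0}=\frac{-iQ_k}{\lambda-\zeta_k}.
\label{entries}
\end{equation}

Next we solve Eq.~(\ref{lin}). Because it is linear, the entries of $Y$ may be treated as independent complex functions. For any constant matrix $W_0$, let $W=\Psi W_0\Psi^{-1}$ have off-diagonal part $\Omega$. The first of Eqs.~(\ref{lax}) gives $\Omega_t=i\lambda\sigma\Omega+[X,W-\Omega]$ and $(W-\Omega)_t=[X,\Omega]$. Using these to eliminate $\lambda$ from the second gives
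\[
\Omega_z=i\sigma\left[\Omega_{tt}-2(X^2\Omega-X\Omega X+\Omega X^2)\right].
\]
Since $\sigma$ anticommutes with off-diagonal matrices, two facts follow. The matrix $[J,W]=\sigma\Omega$ solves Eq.~(\ref{lin}). Also, if $\Omega$ decays in $t$, then $\int\tr(WY)\,dt$ is independent of $z$: the dispersion terms cancel on integrating by parts, and the others cancel in pairs under the trace.

Let primes denote evaluation at the input point $(-L,t')$. Set
\begin{align*}
F_+&=e^{i(\theta-\theta')}\,TJT'^{-1}Y'T'J_0T^{-1},\\
F_-&=e^{-i(\theta-\theta')}\,TJ_0T'^{-1}Y'T'JT^{-1}.
\end{align*}
Let $\Gamma_+$ ($\Gamma_-$) follow the real axis, apart from a finite detour above (below) all poles. We claim that
\begin{equation}
Y=\int\frac{dt'}{2\pi}\Big[J,\int_{\Gamma_+}F_+\,d\lambda-\int_{\Gamma_-}F_-\,d\lambda\Big].
\label{green}
\end{equation}
Both $F_\pm$ have the form $\Psi W_0\Psi^{-1}$, so the right side solves Eq.~(\ref{lin}). The estimates below show that it is square integrable, and such solutions are unique because $X$ is bounded. It remains to check the initial value.

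At $z=-L$, the limits of the rational factors as $\lambda\to\infty$ contribute $Y'\delta(t-t')$. The remainder is an ordinary function. For $t>t'$ it vanishes on closing the contours away from the poles. For $t<t'$ it is proportional to $[J,\oint(F_++F_-)\,d\lambda]$, taken round a large circle. With $E=\Psi\Psi'^{-1}$,
\[
F_++F_-=EY'E^{-1}-\sum_{P=J,J_0}TPT'^{-1}Y'T'PT^{-1}.
\]
The first term is entire in $\lambda$, because $E$ solves the first of Eqs.~(\ref{lax}) with $E=1$ at $t=t'$. The sum has off-diagonal part $O(\lambda^{-2})$, because $PY'P=0$. The commutator therefore vanishes, which proves Eq.~(\ref{green}).

Now move both contours to the real axis. The real-axis part is a finite sum of bounded Fourier multipliers, each placed between bounded functions of $t$ and $t'$. Its norm on $L^2$ is thus bounded independently of $L$. The rest consists of the residues of $F_+$ at the $\zeta_n$ and of $F_-$ at the $\bar\zeta_n$. The latter follow from the former, since $F_-(\lambda;Y')=F_+(\bar\lambda;Y'^\dagger)^\dagger$.

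Near $\zeta_n$ write $T^{-1}=R/(\lambda-\zeta_n)+S(\lambda)$, and put $p=p(n)$. The range of $R$ is spanned by $v_n$, so $JR=g_ne_pe_0^\dagger R$ and $g_ne_0^\dagger R=e_p^\dagger R$. Also $T(\zeta_n)e_0=-g_nT(\zeta_n)e_p$. These identities absorb the exponential factor, which equals $g_n/g_n'$ at the pole. With everything evaluated at $\lambda=\zeta_n$ and $z=L$,
\begin{align}
\Res F_+={}&\left[\partial_\lambda+i(t-t')-4i\zeta_nL\right]\nonumber\\
&\quad\times Te_p\,(e_0^\dagger R'Y'T'e_0)\,e_p^\dagger R\nonumber\\
&-Te_0\,(e_0^\dagger R'Y'T'e_0)\,e_0^\dagger S\nonumber\\
&-TJ\,(JS'Y'T'e_p)\,e_p^\dagger R.
\label{res}
\end{align}
The primed factors in parentheses vanish at corners, because $Y'$ is off-diagonal. At an unprimed corner every term commutes with $J$. By the Lipschitz property, the residue part of the kernel is at most $C(L+|t-t'|)\,h(L,t)\,h(-L,t')$. Hence the full propagator has norm $O(L)$.

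We can now count the stray photons in gate $k$, meaning those in modes orthogonal to $Q_k$. Write $o=o(k)$, and let $\nu(t,t')$ be the kernel multiplying $a^\dagger(t')$ in the output field $a_o(t)=Y_{o0}$. The mean number of stray photons is $\iint|\nu|^2$, after the component along $Q_k(t)$ within the gate has been projected out.

The residues make a negligible contribution. Insert Eq.~(\ref{cell}) in Eq.~(\ref{res}). Rows and columns $o$ of $T$, $R$ and $S$ then have only a diagonal entry, which is independent of $t$. The terms with an explicit factor of $t$ contain $T_{op}R_{p0}$ or $T_{0p}R_{po}$, and both products vanish. By Eq.~(\ref{entries}), the $o0$ entry of Eq.~(\ref{res}) is thus $Q_k(t)$ times a function of $t'$, and the $0o$ entry is $\bar Q_k(t)$ times such a function. The projection removes both sets of residues, up to $O(e^{-cL})$.

On the real axis, $(F_-)_{o0}$ contains the factor $T_{o0}\simeq0$, which decays as $1/\lambda$. Its contribution is exponentially small by Plancherel's theorem. In $F_+$, the coefficient of $a_j^\dagger$ contains $(JT'^{-1}e_0)(e_j^\dagger T'e_0)$. Each of these two factors is $O(1/\lambda)$ and vanishes at corners. The amplitude $\psi(\lambda)$ multiplying the exponential, and its derivative, are therefore at most $Ch(-L,t')^2/(1+\lambda^2)$. Van der Corput's lemma \cite{stein} states that, for $\psi$ vanishing at infinity and any real $s$,
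\[
\Big|\int e^{i(\lambda s-2L\lambda^2)}\psi\,d\lambda\Big|\le CL^{-1/2}\int|\partial_\lambda\psi|\,d\lambda.
\]
Squaring and integrating over $t'$ and over the gates bounds the total number $n_\perp$ of stray photons:
\begin{equation}
\langle n_\perp\rangle\le Cw/L.
\label{stray}
\end{equation}
Physically, these photons are shed at launch and then disperse, while the trapped photons stay with their solitons.

The trapped state follows from the conserved quantity with $W_0=e_1e_2^\dagger$. This matrix commutes with $J$, so the exponentials cancel and
\[
\Lambda(\lambda)=\int e_2^\dagger T^{-1}YTe_1\,dt
\]
is the same at both ends of the fibre, for every real $\lambda$. By Eqs.~(\ref{cell}) and (\ref{entries}), cell $k$ contributes
\[
i\frac{D_{11}}{D_{22}}\frac{\sqrt{2\eta_k}}{\lambda-\bar\zeta_k}A_k
\quad\text{or}\quad
i\frac{D_{11}}{D_{22}}\frac{\sqrt{2\eta_k}}{\lambda-\zeta_k}A_k^\dagger
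\]
for $k\le M$ or $k>M$ respectively. Multiplying by $-i\prod_{m>M}b_m$ gives
\begin{multline}
\sum_{k\le M}f_kA_k+\sum_{k>M}f_kA_k^\dagger\\
\simeq\sum_{k\le M}\tilde f_kA_k^{\rm in}+\sum_{k>M}\tilde f_kA_k^{{\rm in}\dagger}.
\label{cons}
\end{multline}
The solitons enter in the reverse order, so $\tilde f_k$ is Eq.~(\ref{f}) with the inequalities between $m$ and $k$ reversed. The error remains exponentially small when expressed through input operators, because the propagator is only $O(L)$.

All the functions in Eq.~(\ref{cons}) lie in the $N$-dimensional space $\mathcal K$ spanned by the $1/(\lambda-\bar\zeta_k)$. For $f\in\mathcal K$, Cauchy's theorem gives
\begin{equation}
\langle1/(\lambda-\bar\zeta_k),f\rangle=if(\zeta_k).
\label{cauchy}
\end{equation}
On the real axis $|b_m|=1$. Cancelling common factors and using Eq.~(\ref{cauchy}) shows that the $f_k$ within either polarisation group are orthonormal. Each $f_k$ also vanishes at every eigenvalue of the other group. Each $\tilde f_k$ has poles only from its own group. Hence $f_k$ is orthogonal to every $\tilde f$ of the other group.

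Take the inner product of Eq.~(\ref{cons}) with $f_m$ for $m\le M$, and the adjoint of its inner product with $f_n$ for $n>M$. We find that
\begin{equation}
d_m=A_m+\sum_{n>M}Z_{mn}A_n^\dagger,\quad
d_n=A_n+\sum_{m\le M}Z_{mn}A_m^\dagger
\label{d}
\end{equation}
are combinations of input \emph{annihilation} operators, up to $O(e^{-cL})$. Moreover $\|Z\|<1$. Otherwise the spans of the two groups of $f_k$ would share a nonzero function. That function would vanish at every $\zeta_k$, contradicting Eq.~(\ref{cauchy}).

A singular value decomposition of $Z$ shows that $\mathcal H=\sum_kd_k^\dagger d_k+n_\perp$ has the unique null vector $|\Phi\rangle$ and a gap of at least $1-\|Z\|^2$. Therefore $\epsilon\le\langle\mathcal H\rangle/(1-\|Z\|^2)$. Cutting the trapped modes to the gates changes them by $O(e^{-\eta w})$, which adds $O(L^2e^{-2\eta w})$ to $\langle d_k^\dagger d_k\rangle$. Pump leakage adds $O(N_0e^{-cL})$, since $Q\simeq Q_ke_{p(k)}$ in cell $k$. Together with Eq.~(\ref{stray}), this proves Eq.~(\ref{bound}). For the trapped modes alone, the gate error and $n_\perp$ are absent.

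Finally, if $M=N-1$ then $Z$ is a single column, so Eq.~(\ref{state}) is one two-mode squeezed vacuum with $\tau=\sum_m|Z_{mN}|^2$. The functions $f_1,\dots,f_M$ and $\kappa=\sqrt{2\eta_N}/(\lambda-\bar\zeta_N)$ form an orthonormal basis of $\mathcal K$. Thus $\tau=1-|\langle\kappa,f_N\rangle|^2$, and Eq.~(\ref{cauchy}) turns this into Eq.~(\ref{tau}). This completes the proof.

We now apply the theorem, with $M=N-1$, to two-photon interference \cite{hom}. An ideal photon counter gives a herald when it finds exactly one photon in gates $1,\dots,M$. The heralding probability $P_1$ lies within $\sqrt\epsilon$ of $\tau(1-\tau)$. Consider the event that a herald occurs but gate $N$ holds something other than one photon in its trapped mode. Its projector annihilates $|\Phi\rangle$, so its probability is at most $\epsilon$. The heralded state therefore has fidelity at least $1-\delta$ with a single sech-shaped photon, where $\delta=\epsilon/P_1$.

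Send two such states from independent sources to a 50:50 beamsplitter. The coincidence probability is at most $2\delta$ at zero delay, and at least $(1-\delta)^2/2$ when the gates do not overlap. With no background subtracted, the visibility obeys
\begin{equation}
V\ge1-\frac{4\delta}{(1-\delta)^2}=1-O\!\left(\frac{\ln L}{L}\right).
\end{equation}
At $\Delta=2$, Eq.~(\ref{two}) gives $\tau=1/2$ and $P_1\to1/4$. This is the upper limit for heralding pure photons from a single twin-beam source \cite{christ12}.

The shape of the heralded photon depends only on $\zeta_N$. Its arrival time, read from Eq.~(\ref{cell}), does not depend on the launch times or phases of the other solitons. Two sources that share $\zeta_N$ therefore emit matching photons, after a fixed delay, even if they run at different gains. For the heralded photon this removes the residual gain dependence found in Ref.~\cite{houde}.

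Entangled pairs are obtained from two identical two-soliton sources with phase-locked pumps. Their signal outputs are combined as the $H$ and $V$ polarisations of one beam, and their idler outputs likewise. With the relative phase set to zero, the one-pair part of $|\Phi\rangle\otimes|\Phi\rangle$ is exactly $(|HH\rangle+|VV\rangle)/\sqrt2$. The probability $P_2$ of one photon in each beam lies within $\sqrt{2\epsilon}$ of $2\tau(1-\tau)^2$. Conditioned on this event, the projector argument above gives a Bell-state fidelity
\begin{equation}
F\ge1-2\epsilon/P_2=1-O(\ln L/L).
\end{equation}
At $\Delta=2\sqrt2$ we have $\tau=1/3$ and $P_2\to8/27$. This fidelity includes the temporal modes, so the entangled photons can also interfere with those of other pairs.

To give a sense of scale, take $|\beta_2|=4$~ps$^2$/km, $\gamma=10^{-5}$~W$^{-1}$m$^{-1}$ and $t_0=100$~fs at 1550~nm. The length unit is then 5~m, a soliton with $\eta_k=1$ carries 8~nJ, $N_0\approx3\times10^{10}$, and $\Delta=2$ corresponds to 3.2~THz. The photons thus lie much closer to the pumps than in Ref.~\cite{fulconis}, and high-extinction polarisers and fast gates would be needed.

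Several effects lie outside the theorem. Equation~(\ref{man}) omits loss, higher-order dispersion and Raman scattering. The last would probably dominate in room-temperature silica, which points to hollow-core photonic crystal fibre filled with a noble gas \cite{finger}. We have not evaluated $C$, or bounded the corrections to the linearised theory, which limit $L$ at fixed $N_0$. Inefficient or non-resolving detectors would admit multi-pair events, as they do for any twin-beam source.

To summarise, a collision of Manakov solitons squeezes exactly one pair of trapped modes at any gain, and the other light in the detection gates fades as the fibre is lengthened. Within the stated model, visibility and Bell-state fidelity both approach unity, and the heralding probability reaches its 25\% limit. The scheme needs no spectral filter, taper, poling or cavity. How closely a real fibre can approach these limits remains to be tested.

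\begin{thebibliography}{99}
\bibitem{klm} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{fulconis} J. Fulconis, O. Alibart, J. L. O'Brien, W. J. Wadsworth, and J. G. Rarity, \emph{Photonic crystal fibre source of photon pairs for quantum information processing}, arXiv preprint (2006); see also Phys. Rev. Lett. \textbf{99}, 120501 (2007).
\bibitem{garay} K. Garay-Palmett \emph{et al.}, Opt. Express \textbf{15}, 14870 (2007).
\bibitem{cohen} O. Cohen \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 123603 (2009).
\bibitem{psi} PsiQuantum team, Nature \textbf{641}, 876 (2025).
\bibitem{bell} B. Bell, A. McMillan, W. McCutcheon, and J. Rarity, Phys. Rev. A \textbf{92}, 053849 (2015).
\bibitem{christ13} A. Christ, B. Brecht, W. Mauerer, and C. Silberhorn, New J. Phys. \textbf{15}, 053038 (2013).
\bibitem{quesada} N. Quesada and J. E. Sipe, Phys. Rev. A \textbf{90}, 063840 (2014).
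\bibitem{houde} M. Houde and N. Quesada, AVS Quantum Sci. \textbf{5}, 011404 (2023); arXiv:2209.13491.
\bibitem{demontigny} G. Demontigny \emph{et al.}, arXiv:2605.15385 (2026).
\bibitem{fang} B. Fang, O. Cohen, J. B. Moreno, and V. O. Lorenz, Opt. Express \textbf{21}, 2707 (2013).
\bibitem{christensen} J. B. Christensen, C. J. McKinstrie, and K. Rottwitt, Phys. Rev. A \textbf{94}, 013819 (2016).
\bibitem{koefoed} J. G. Koefoed, S. M. M. Friis, J. B. Christensen, and K. Rottwitt, arXiv:1706.03514 (2017).
\bibitem{raymer} M. G. Raymer and J. Mostowski, Phys. Rev. A \textbf{24}, 1980 (1981).
\bibitem{manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{rand} D. Rand, K. Steiglitz, and P. R. Prucnal, Phys. Rev. A \textbf{71}, 053805 (2005).
\bibitem{lee} R.-K. Lee, Y. Lai, and B. A. Malomed, Phys. Rev. A \textbf{71}, 013816 (2005).
\bibitem{veselov} V. M. Goncharenko and A. P. Veselov, \emph{Yang--Baxter maps and matrix solitons}, arXiv:math-ph/0303032 (2003).
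\bibitem{kaup} D. J. Kaup, J. Math. Anal. Appl. \textbf{54}, 849 (1976).
\bibitem{gerdjikov} V. S. Gerdjikov, Inverse Problems \textbf{2}, 51 (1986).
\bibitem{menyuk} C. R. Menyuk, IEEE J. Quantum Electron. \textbf{25}, 2674 (1989).
\bibitem{haus} H. A. Haus and Y. Lai, J. Opt. Soc. Am. B \textbf{7}, 386 (1990).
\bibitem{yang} J. Yang, \emph{Nonlinear Waves in Integrable and Nonintegrable Systems} (SIAM, 2010), Chaps. 2 and 3.
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.
\bibitem{hom} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{christ12} A. Christ and C. Silberhorn, Phys. Rev. A \textbf{85}, 023829 (2012).
\bibitem{finger} M. A. Finger \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 143602 (2015).
\end{thebibliography}
\end{document}
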